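# Distributed Compression with Codebook-Aware Base Stations in the Uplink of a Backhaul-Constrained Cellular Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uplink of $N+1$ multi-antenna base stations (BSs) that share a lossless backhaul of rate $R$, when the users employ random Gaussian codebooks. Del Coso and Simoens optimized distributed Wyner-Ziv compression for this network. Their single-user rate was later shown to be optimal for BSs that do not know the codebook. We remove this assumption. For one user and every $R$, we prove that the largest rate over all codebook-dependent operations is the better of their rate and the decode-and-forward rate. Above it, the probability of correct decoding vanishes exponentially. Individual link constraints are also solved. Next, we let the BSs interact over any number of rounds and let any of them decode. One round of compression towards the best central unit is then optimal. Finally, for several users, we derive an outer region and an explicit condition under which it is exact.

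## I. Introduction

Joint decoding across BSs turns inter-cell interference into useful signal, but its gain is limited by the backhaul. Del Coso and Simoens [1] considered a user with a fixed Gaussian codebook ensemble, and $N$ BSs that send Distributed Wyner-Ziv (D-WZ) descriptions of their signals to a central unit, $\mathrm{BS}_0$. Their main theorem states that Gaussian test channels are optimal within that scheme. We call the resulting rate $C_0(R)$. They left open whether the scheme itself is optimal.

Subsequent converses treat *oblivious* BSs, which do not know the codebook [2]. The signal seen by such BSs is memoryless, so the problem becomes one of remote source coding. Tian and Chen [3] solved the case of one compressor. Zhou, Xu, Yu and Chen [4] proved the optimality of Gaussian quantizers for several compressors. The oblivious rate region with Gaussian signalling was obtained by Estella Aguerri *et al.* [5], and its source coding counterpart with side information by Uğur *et al.* [6]. Interaction between the encoders of a memoryless source was studied in [7].

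A cellular BS, however, does know the codebook. Even when it cannot decode, it can list the likely messages or fit its quantizer to the codewords. The converses above do not cover such operations, because the input is no longer memoryless once the codebook is given. Wu and Xie [8] asked whether this knowledge helps a relay. They proved that, above the relay's decoding threshold, it does not reduce the rate needed for *lossless* compression of the relay's observation. That result concerns the distribution of the observation alone, and does not determine the best end-to-end rate.

This paper determines that rate. As in [1], and as in the study of interference networks in [9], the ensemble is fixed and the receive processing is optimized. We do not obtain the capacity over all codebooks. A decode-or-compress formula for the unrestricted relay channel was claimed in [10] and refuted in [11], and Sec. VI shows that the ensemble matters here too.

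**Summary of Contributions.** Let $I_i$ be the mutual information between the input and $\mathrm{BS}_i$. For a single user:

- Sec. III proves that the largest rate with arbitrary codebook-dependent processing is
$$\max\Big\{C_0(R),\ \min\big\{\max_{i\ge1}I_i,\ I_0+R\big\}\Big\},$$
for all channels and all $R$, with an exponential strong converse. It also solves the case of individual links.
- Sec. IV proves that, when any BS may decode, no interactive protocol beats D-WZ coding with the best central unit. This includes all message-passing decoders.

For several users our answer is partial:

- Sec. V gives an outer region that always holds. It is exact when each BS decodes some users and receives the remaining ones weakly enough.

**Notation.** Logarithms are natural, $\dagger$ is conjugate transposition, and $\mathcal N=\{1,\dots,N\}$. For a rate vector we write $\rho(\mathcal S)=\sum_{i\in\mathcal S}\rho_i$. A minimum over the empty set is $+\infty$. Signals without a time index are blocks of $n$ letters, on which matrices act letter by letter.

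## II. System Model

There are $K$ users, with $K=1$ unless stated otherwise. User $k$ has $M_k=\lceil e^{nr_k}\rceil$ independent codewords with i.i.d. Gaussian letters, where $r_k>0$. The codebooks are independent and are collectively denoted by $\mathsf C$. The messages $W_k$ are uniform and independent, and $X$ stacks the transmitted codewords. After absorbing the transmit covariances and the noise power into the channel matrices,
$$Y_{i,t}=H_iX_t+Z_{i,t},\qquad i=0,\dots,N,\quad t=1,\dots,n,$$
where $X_t\sim\mathcal{CN}(0,I_d)$ and the noises are independent $\mathcal{CN}(0,I)$. We write $\gamma$ for the standard Gaussian law of $X$, $p_i(y|x)$ for the block channel density, and $I_i=\log\det(I+H_i^\dagger H_i)$.

### A. Backhaul Codes

All operations below may depend on $\mathsf C$ in any measurable way.

**Definition 1 (One-way code).** Given link rates $\rho=(\rho_1,\dots,\rho_N)$, each $\mathrm{BS}_i$ maps $Y_i$ to an index $U_i$ with at most $e^{n\rho_i}$ values. Then $\mathrm{BS}_0$ estimates the messages from $(Y_0,U_{\mathcal N})$. On a common backhaul, any $\rho$ with $\rho(\mathcal N)\le R$ is allowed.

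**Definition 2 (Interactive code).** The $N+1$ BSs send $\lfloor nR/\log2\rfloor$ bits in total, each heard by all of them. The previous bits determine who speaks next. The speaker uses its observation, the previous bits and private randomness. At the end each BS estimates the message, and the code succeeds if at least one estimate is correct.

In both cases, disjoint *groups* $\mathcal A$ of BSs produce transcripts $\Pi_{\mathcal A}$, using independent randomness, with
$$\Pr(\Pi_{\mathcal A}=\pi\mid y_{\mathcal A},\mathsf C)=\prod_{i\in\mathcal A}f_{\pi,i}(y_i),\qquad 0\le f_{\pi,i}\le1. \tag{1}$$
Here $f_{\pi,i}(y_i)$ is the probability that all responses of $\mathrm{BS}_i$ along $\pi$ agree with $\pi$. A one-way code has singleton groups, and an interactive code has one group. We denote the collection of transcripts by $\Pi$.

### B. Problem Statement

A rate is achievable if some sequence of codes has vanishing error probability, averaged over $\mathsf C$. We seek the supremum of such rates.

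For matrices $0\preceq B_i\prec I$ and $\mathcal G\subseteq\mathcal N$, define
$$J_{\mathcal G}(B)=\log\det\Big(I+H_0^\dagger H_0+\sum_{i\in\mathcal G}H_i^\dagger B_iH_i\Big),\qquad L(B_i)=-\log\det(I-B_i).$$
A compression noise of covariance $\Phi_i$ corresponds to $B_i=(I+\Phi_i)^{-1}$. The rate of [1, Theorem 1] is thus
$$C_0(R)=\max\Big\{J_{\mathcal N}(B):\ J_{\mathcal N}(B)-I_0+\sum_{i\in\mathcal N}L(B_i)\le R\Big\}. \tag{2}$$
Let $C_j(R)$ be the same quantity with $\mathrm{BS}_j$ as central unit. Every $B$ satisfies
$$\min\Big\{J_{\mathcal N}(B),\ I_0+R-\sum_iL(B_i)\Big\}\le C_0(R). \tag{3}$$
Indeed, if $B$ is infeasible in (2), scale it down until the constraint is tight. This increases the second entry of the minimum and makes it equal to the first.

For individual links and $\mathcal W\subseteq\mathcal N$, the oblivious rate [5], [6] is
$$\Gamma_{\mathcal W}(\rho)=\max_B\min_{\mathcal G\subseteq\mathcal W}\Big[J_{\mathcal G}(B)+\sum_{i\in\mathcal W\setminus\mathcal G}\big(\rho_i-L(B_i)\big)\Big].$$

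### C. Useful Bounds

We compare two experiments. Under the true law $\mathbb P$, the input is the selected codeword. Under $\mathbb Q$, the BSs perform the same codebook-dependent operations, but $X\sim\gamma$ is drawn independently of $\mathsf C$. For an observation $\Omega$, define
$$\iota(\Omega)=\log\frac{P(\Omega\mid X,\mathsf C)}{\mathbb Q(\Omega\mid\mathsf C)} .$$
The numerator is the same in both experiments. The denominator always refers to $\mathbb Q$, even when $\iota$ is evaluated under $\mathbb P$. As a function of $X$, $e^{\iota(\Omega)}$ is the $\mathbb Q$-posterior density relative to $\gamma$.

If $(\Omega,\mathsf C)$ determines a list of at most $\Lambda$ messages, then
$$\mathbb P(W\in\text{list})\le\mathbb P(\iota(\Omega)>\tau)+\Lambda e^{\tau}/M. \tag{4}$$
To see this, bound $P(\Omega|X,\mathsf C)$ by $e^\tau\mathbb Q(\Omega|\mathsf C)$ on $\{\iota\le\tau\}$ and sum over the messages.

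For a one-way code, let $\bar Z_i=E[Z_i|X,U_i,\mathsf C]$. This is the same function under both laws. Put
$$B_i^{\mathbb P}=E_{\mathbb P}\frac1n\sum_t\bar Z_{i,t}\bar Z_{i,t}^\dagger,\qquad B_i^{\mathbb Q}=E_{\mathbb Q}\frac1n\sum_t\bar Z_{i,t}\bar Z_{i,t}^\dagger .$$

**Proposition 1 (Independent input).** For every $\epsilon>0$ there is $\eta>0$, depending only on $\epsilon$ and the channels, such that:

(a) Every interactive code satisfies $\mathbb Q\big(\iota(Y_j,\Pi)>n(C_j(R)+\epsilon)\big)\le e^{-n\eta}$ for all $j$.

(b) Every one-way code satisfies $\mathbb Q\big(\iota(Y_0,U_{\mathcal W})>n(\Gamma_{\mathcal W}(\rho)+\epsilon)\big)\le e^{-n\eta}$ for all $\mathcal W$.

(c) Every one-way code satisfies $E_{\mathbb Q}\,\iota(Y_0,U_{\mathcal G})\le nJ_{\mathcal G}(B^{\mathbb Q})$ for all $\mathcal G$.

*Proof:* See Appendix A. Part (c) is the Fisher information bound of [4], [12]. For the tail bounds we combine it with a change of measure in the spirit of [13]. ∎

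The next proposition is the main new step. It transfers these bounds to the true law, uniformly over the operations at the BSs.

**Proposition 2 (Transfer).** Let $K\ge1$. Consider disjoint groups, not necessarily covering all BSs, whose transcripts satisfy (1) and take at most $e^{nR}$ values each. Let $a\ge0$ and $\epsilon>0$ satisfy $a+8\epsilon\le\min_kr_k$, and put
$$\beta=\max_{\mathcal A}\max_{i\in\mathcal A}\mathbb P\big(\iota(Y_i,\Pi_{\mathcal A})>na\big).$$

(a) For $n$ beyond a threshold that does not depend on the code, and for all $j$ and $\tau$,
$$\mathbb P\big(\iota(Y_j,\Pi)>\tau+3n\epsilon\big)\le\mathbb Q\big(\iota(Y_j,\Pi)>\tau\big)+n^{N+3}(\beta+e^{-n\epsilon}).$$

(b) Suppose that the groups are single BSs of a one-way code, each with $I_i<a$. Then $\beta$ is exponentially small, and $B_i^{\mathbb P}-B_i^{\mathbb Q}\to0$ for these BSs, uniformly over codes.

*Proof:* See Appendix B. ∎

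**Remark 1.** The proof simulates the BSs, and the posterior they induce, from about $e^{na}$ random samples. So few samples carry almost no information about a typical codeword. The sample sizes follow the principle behind soft covering and importance sampling [14]. Subsampling the players' inputs is a device from simultaneous-message complexity [15]. The final step is the mutual information bound on generalization error [16], [17].

## III. The One-Way Backhaul

**Theorem 1.** For a single user and link rates $\rho$, the supremum of the achievable rates is
$$C^*(\rho)=\max_{\mathcal D\subseteq\mathcal N}\min\Big\{\min_{i\in\mathcal D}I_i,\ \ \rho(\mathcal D)+\Gamma_{\mathcal N\setminus\mathcal D}(\rho)\Big\}. \tag{5}$$
For a common backhaul of rate $R$, it is
$$C^*(R)=\max\Big\{C_0(R),\ \min\big\{\max_{i\in\mathcal N}I_i,\ I_0+R\big\}\Big\}. \tag{6}$$
At any larger rate, the success probability vanishes exponentially in $n$, uniformly over one-way codes.

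*Proof:* To achieve (5), the BSs in $\mathcal D$ decode and send hashes of the message, while the others compress. This is Proposition 3 below with $K=1$ and $B_i=0$ for $i\in\mathcal D$.

Now let $r>C^*(\rho)$. Set $\mathcal D=\{i\in\mathcal N:I_i\ge r\}$ and $\mathcal W=\mathcal N\setminus\mathcal D$. Then (5) gives $r>\rho(\mathcal D)+\Gamma_{\mathcal W}(\rho)$. Choose $a\in(0,r)$ above all $I_i$, $i\in\mathcal W$. Choose $\epsilon>0$ with $a+8\epsilon\le r$ and $\rho(\mathcal D)+\Gamma_{\mathcal W}+5\epsilon\le r$.

Given $(Y_0,U_{\mathcal W},\mathsf C)$, the decoder has at most $e^{n\rho(\mathcal D)}$ possible outputs. By (4), its success probability is at most
$$\mathbb P\big(\iota(Y_0,U_{\mathcal W})>n(\Gamma_{\mathcal W}+4\epsilon)\big)+e^{-n\epsilon}.$$
This is exponentially small by Propositions 2 and 1(b), which proves (5).

Next we maximize (5) over $\rho(\mathcal N)\le R$. Since $\Gamma_{\mathcal W}\le I_0+\rho(\mathcal W)$, the terms with $\mathcal D\ne\emptyset$ are at most $\min\{\max_{i\in\mathcal N}I_i,I_0+R\}$. Giving all the backhaul to the strongest cooperating BS attains this value.

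For $\mathcal D=\emptyset$, inequality (3) gives $\Gamma_{\mathcal N}(\rho)\le C_0(R)$. For equality, take $B$ optimal in (2) and
$$\rho_i=L(B_i)+J_{\{1,\dots,i\}}(B)-J_{\{1,\dots,i-1\}}(B).$$
These rates sum to at most $R$. Submodularity of $\mathcal G\mapsto J_{\mathcal G}$ gives $J_{\mathcal G}+\sum_{i\notin\mathcal G}(\rho_i-L(B_i))\ge J_{\mathcal N}$ for every $\mathcal G$. This proves (6).

The allocation may even depend on $n$ and $\mathsf C$. Round it up to a finite grid of mesh $\delta$, which increases (5) by at most $N\delta$, and sum the success probabilities over the grid. ∎

**Remark 2.** If the user is assigned to its strongest BS, then $C_0(R)\ge I_0\ge I_i$ for all $i$. The scheme of [1] is therefore optimal among all one-way codes at every backhaul rate. For $N=1$, the closed form in [1, Theorem 2] makes (6) explicit.

## IV. The Interactive Backhaul

With interaction, the BSs can exchange beliefs about the codewords and adapt to what they have heard. This does not increase the rate either.

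**Theorem 2.** For a single user, the supremum of the rates achievable by interactive codes is
$$\bar C=\max_{0\le j\le N}C_j(R).$$
At any larger rate, the success probability vanishes exponentially in $n$, uniformly over interactive codes.

*Proof:* D-WZ coding towards the best central unit achieves $\bar C$. For the converse, let $r=\bar C+3\delta$ with $\delta>0$, and put $\alpha=\delta/(N+2)$.

Split the transcript into segments of at most $\lceil n\alpha\rceil$ bits, using a number of segments that is bounded in $n$. Modify the code as follows. In each segment, each BS independently, with probability $e^{-n\alpha}$, replaces all its bits by fair coin flips. This changes the success probability by $O(e^{-n\alpha})$ and preserves (1).

Let $\Pi_b$ consist of the first $b$ segments. Whatever the observations and the past, each value of the next segment now has probability at least $e^{-(N+1)n\alpha}2^{-\lceil n\alpha\rceil}\ge e^{-n\delta}$, for large $n$. Hence, for every $j$,
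$$\iota(Y_j,\Pi_{b+1})-\iota(Y_j,\Pi_b)=\log\frac{P(\Pi_{b+1}|X,Y_j,\Pi_b,\mathsf C)}{\mathbb Q(\Pi_{b+1}|Y_j,\Pi_b,\mathsf C)}\le n\delta. \tag{7}$$

Define $p_b=\mathbb P\big(\max_j\iota(Y_j,\Pi_b)>n(\bar C+\delta)\big)$. Since $\bar C\ge I_j$, the Chernoff bound shows that $p_0$ is exponentially small. Apply Proposition 2(a) to $\Pi_{b+1}$ with $a=\bar C+2\delta$ and $\epsilon=\delta/8$. By (7), $\beta\le p_b$. Together with Proposition 1(a), this yields
$$p_{b+1}\le(N+1)\big[e^{-n\eta}+n^{N+3}(p_b+e^{-n\epsilon})\big].$$
The number of segments is bounded, so every $p_b$ is exponentially small. Applying (4) to each BS, with $\tau=n(\bar C+\delta)$, completes the proof. ∎

## V. The Multiple User Scenario

Consider $K$ users and one-way codes with link rates $\rho$. The rate region is the closure of the set of achievable vectors $r$.

For a set $T$ of users, let $I_{i,T}$ and $J_{T,\mathcal G}$ be $I_i$ and $J_{\mathcal G}$ computed with only the channel columns of those users. The constraints of interest are
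$$r(T)\le J_{T,\mathcal G}(B)+\sum_{i\in\mathcal N\setminus\mathcal G}\big(\rho_i-L(B_i)\big),\qquad T\ne\emptyset. \tag{8}$$
A set $D$ of users is *decodable* at $\mathrm{BS}_i$ if $r(T)\le I_{i,T\cup D^c}-I_{i,D^c}$ for all $T\subseteq D$. These are the multiple access conditions with the other users treated as noise. We call $\mathrm{BS}_i$ *$T$-weak* if $I_{i,T}<\min_{k\in T}r_k$.

### A. An Inner Region

The following combines decode-and-forward [18] with joint decompression and decoding [2], [5].

**Proposition 3.** Let $D_i$ be decodable at $\mathrm{BS}_i$, $i\in\mathcal N$. Suppose that some $B$ satisfies (8) for all $T$ and all $\mathcal G\subseteq\{i:D_i\cap T=\emptyset\}$. Then $r$ is in the rate region.

*Proof:* See Appendix C. ∎

### B. The Converse

**Theorem 3.** If $r$ is in the rate region, then a single $B$ satisfies (8) for all $T$ and all sets $\mathcal G$ of $T$-weak BSs. This condition is also sufficient whenever each $\mathrm{BS}_i$, $i\in\mathcal N$, has a decodable set $D_i$, possibly empty, such that either $D_i$ contains all users or $\mathrm{BS}_i$ is $D_i^c$-weak.

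*Proof:* Under the last hypothesis, $D_i\cap T=\emptyset$ implies that $\mathrm{BS}_i$ is $T$-weak. Sufficiency then follows from Proposition 3.

For necessity, take a sequence of codes with vanishing error. The time-averaged covariance of $Z_i$ given $(X,U_i,\mathsf C)$ is $I-B_i^{\mathbb P}$. The Gaussian maximum entropy bound therefore gives
$$n\rho_i\ge H(U_i|X,\mathsf C)=I(Z_i;U_i|X,\mathsf C)\ge nL(B_i^{\mathbb P}). \tag{9}$$
Fix $T$ and a set $\mathcal G$ of $T$-weak BSs, and put $\Omega=(Y_0,U_{\mathcal G})$. The indices and $Y_0$ are independent given the messages and $\mathsf C$. Fano's inequality, the chain rule and (9) yield
$$nr(T)\le I(W_T;\Omega|\mathsf C,W_{T^c})+n\sum_{i\notin\mathcal G}\big(\rho_i-L(B_i^{\mathbb P})\big)+o(n). \tag{10}$$

Condition on the codebooks and messages of the users outside $T$. Their signals are then constants, which we absorb into the maps of the BSs. What remains is the model of Sec. II for the users in $T$, with its own $\mathbb Q$ and $\iota=\iota(\Omega)$.

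Let $\iota'$ be the true information density between $W_T$ and $\Omega$ given $\mathsf C$. It is at most $m=\sum_{k\in T}\log M_k$. The difference $\iota'-\iota$ equals $\log[\mathbb Q(\Omega|\mathsf C)/\mathbb P(\Omega|\mathsf C)]$, so $\mathbb P(\iota'-\iota>s)\le e^{-s}$. Likewise $\mathbb Q(\iota<-s)\le e^{-s}$. Since the BSs in $\mathcal G$ are $T$-weak, Proposition 2 applies for all small $\epsilon$, with $\beta$ exponentially small. Thus
$$E_{\mathbb P}\iota'\le1+\int_0^m\mathbb P(\iota>s)\,ds\le E_{\mathbb Q}\iota+3n\epsilon+2+o(1)\le nJ_{T,\mathcal G}(B^{\mathbb Q})+3n\epsilon+O(1),$$
where the last step is Proposition 1(c). By Proposition 2(b), we may replace $B^{\mathbb Q}$ by the conditional version of $B^{\mathbb P}$ at a cost $o(n)$, uniformly in the conditioning. Averaging and using the concavity of $\log\det$,
$$I(W_T;\Omega|\mathsf C,W_{T^c})\le nJ_{T,\mathcal G}(B^{\mathbb P})+3n\epsilon+o(n).$$

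The matrices $B_i^{\mathbb P}$ do not depend on $(T,\mathcal G)$, and by (9) they lie in a compact set. Pass to a convergent subsequence in (10) and let $\epsilon\to0$ to obtain (8). The conclusion extends to the closure, since weakness is an open condition and the constraint with $\mathcal G=\emptyset$ keeps $B$ in a compact set. ∎

**Remark 3.** For $K=1$ the hypothesis for sufficiency always holds. For $K=2$ it fails only if some BS has no nonempty decodable set although $I_{i,\{1,2\}}\ge\min\{r_1,r_2\}$. We have not determined the region in that case.

## VI. Numerical Example

Take two single-antenna BSs with $|H_0|^2=1$ and $|H_1|^2=3$, and measure rates in bits. Theorem 1 gives
$$C^*(R)=\begin{cases}1+R,&0\le R\le1,\\ 2,&1\le R\le\log_26,\\ \log_2\dfrac{10}{2+3\cdot2^{-R}},&R\ge\log_26.\end{cases}$$
The required backhaul jumps from $1$ to about $2.58$ bits when the user's rate crosses $2$ bits. Just above that rate, $\mathrm{BS}_1$ can narrow the message down to a list of very small exponent, yet no use of this list improves on compression. At $R=2$ the exact rate is $2$ bits, whereas the upper bounds of [1] give $2.32$.

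The curve is not concave. Time-sharing between two Gaussian codebooks of different rates therefore exceeds it inside the flat part, so $C^*$ is the limit of the ensemble in [1] and not of all codebooks.

## VII. Conclusions

For a single user with a random Gaussian codebook and a one-way backhaul, knowledge of the codebook is useful only at BSs that can decode. If any BS may serve as central unit, D-WZ coding is optimal even among interactive protocols. For several users we obtained the exact region under the condition of Theorem 3. The general multi-user region remains open.

## Appendix A: Proof of Proposition 1

Fix $\mathsf C$. By symmetry take $j=0$ in (a), and by deleting BSs take $\mathcal W=\mathcal N$ in (b). Constants in $O(\cdot)$ depend only on the channels. Suppose that
$$\mathbb Q\big(\iota(Y_0,\Pi)\ge n\tau\big)\ge e^{-n\theta^2},\qquad0<\theta\le1 .$$
We construct one $B$ such that
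$$\tau\le J_{\mathcal G}(B)+R'-\sum_{i\in\mathcal N\setminus\mathcal G}L(B_i)+O(\theta) \tag{11}$$
in each of the following cases.

- One-way code: any $\mathcal G$, with $\Omega=(Y_0,U_{\mathcal G})$ and $R'=\rho(\mathcal N\setminus\mathcal G)$.
- Interactive code: $\mathcal G=\mathcal N$, $\Omega=(Y_0,\Pi)$, $R'=0$; or $\mathcal G=\emptyset$, $\Omega=Y_0$, $R'=R$.

In view of (3), this proves (a) and (b) with $\eta=\theta^2$ and $\theta$ small.

### 1) Change of measure

Let $F=\min\{0,\iota(Y_0,\Pi)-n\tau\}$ and $d\mathbb Q'\propto e^{\theta F}d\mathbb Q$. Write $E'$ for expectation under $\mathbb Q'$. The normalizer is at least $e^{-n\theta^2}$, so
$$0\le D(\mathbb Q'\|\mathbb Q)\le\theta E'F+n\theta^2\le n\theta^2 .$$
In particular, $E'\iota(Y_0,\Pi)\ge n(\tau-\theta)$.

Let $\Sigma$ be the time-averaged second moment matrix of $(X_t,Z_{0,t},\dots,Z_{N,t})$ under $\mathbb Q'$. The maximum entropy bound gives $\operatorname{tr}(\Sigma-I)-\log\det\Sigma\le\theta^2$. Hence $\Sigma=I+O(\theta)$.

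Put $g_i(x)=\int f_{\Pi,i}(y)p_i(y|x)\,dy$. The chain rule and $f_{\pi,0}\le1$ give
$$\iota(Y_0,\Pi)\le\iota(\Omega)+\sum_{i\in\mathcal N\setminus\mathcal G}\log g_i(X)-\log\mathbb Q(\Pi|\Omega).$$
Given $\Omega$, the transcript has at most $e^{nR'}$ values. The inequality $E'\phi\le\log E_{\mathbb Q}e^\phi+D(\mathbb Q'\|\mathbb Q)$ therefore gives $E'[-\log\mathbb Q(\Pi|\Omega)]\le nR'+n\theta^2$. Consequently
$$n\tau\le E'\iota(\Omega)+\sum_{i\in\mathcal N\setminus\mathcal G}E'\log g_i(X)+nR'+O(n\theta). \tag{12}$$

### 2) The compression cost

The tilt is a function of $(X,Y_0,\Pi)$. It does not change the conditional law of $Z_i$, $i\ge1$, given these variables. That law has density at most $1/g_i(X)$ relative to the standard Gaussian. Let $\bar Z_i$ be its mean, and put
$$\Sigma_i=\frac1n\sum_tE'\operatorname{Cov}(Z_{i,t}|X,\Pi).$$
Then $0\prec\Sigma_i\preceq(1+c\theta)I$ for a constant $c$. Define $B_i=I-\Sigma_i/(1+c\theta)$, so that $I-\Sigma_i\preceq B_i$.

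The divergence of this conditional law from the standard Gaussian is at most $-\log g_i(X)$. By the maximum entropy bound,
$$-E'\log g_i(X)\ge-n\log\det\Sigma_i-O(n\theta)\ge nL(B_i)-O(n\theta). \tag{13}$$

### 3) The Fisher information

Use the derivative $\nabla=\partial/\partial\bar x$. Differentiation under the integral gives
$$\nabla\log g_i=H_i^\dagger\bar Z_i,\qquad \frac{\partial\bar Z_{i,t}}{\partial x_t}=\big(\operatorname{Cov}(Z_{i,t}|X,\Pi)-I\big)H_i .$$
The score of $X$ given $\Omega$ under $\mathbb Q'$ is thus $\sigma=v+e$, where
$$v=-X+H_0^\dagger Z_0+\sum_{i\in\mathcal G}H_i^\dagger\bar Z_i,\qquad e=E'\Big[\theta\nabla F+\sum_{i\in\mathcal N\setminus\mathcal G}H_i^\dagger Z_i\ \Big|\ X,\Omega\Big].$$

We claim that $E'\|e\|^2=O(n\theta^2)$. First, $\|\nabla F\|\le\|H_0^\dagger Z_0+\sum_{i\ge1}H_i^\dagger\bar Z_i\|$, whose second moment is $O(n)$. Second, for $i\in\mathcal N\setminus\mathcal G$, the noise $Z_i$ is independent of $(X,\Omega)$ under $\mathbb Q$. The squared norm of the mean of a law is at most its divergence from $\mathcal{CN}(0,I)$. Hence $E'\|E'[Z_i|X,\Omega]\|^2\le n\theta^2$, and the claim follows.

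Let $A=I+H_0^\dagger H_0+\sum_{i\in\mathcal G}H_i^\dagger B_iH_i$ and $\mathcal F=E'\sigma^\dagger A^{-1}\sigma$. Integration by parts gives
$$E'\sigma^\dagger A^{-1}v=n\operatorname{tr}\Big[A^{-1}\Big(I+H_0^\dagger H_0+\sum_{i\in\mathcal G}H_i^\dagger(I-\Sigma_i)H_i\Big)\Big]\le nd .$$
There are no boundary terms. The conditional density is locally Lipschitz with Gaussian tails, and $v$ and its derivatives grow polynomially, because $-\log g_i(x)$ grows at most quadratically for each transcript. By the Cauchy-Schwarz inequality, $\mathcal F\le nd+O(\theta\sqrt n)\sqrt{\mathcal F}$. Thus $\mathcal F\le nd(1+O(\theta))$.

Stam's inequality [19] states that a density on $\mathbb C^m$ with score $\sigma$ has entropy at least $m\log(\pi e)-m\log(E\|\sigma\|^2/m)$. Apply it to $A^{1/2}X$ given $\Omega$, and use Jensen's inequality:
$$h_{\mathbb Q'}(X|\Omega)\ge nd\log(\pi e)-n\log\det A-O(n\theta).$$
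By nonnegativity of divergence,
$$E'\iota(\Omega)\le-h_{\mathbb Q'}(X|\Omega)+nd\log\pi+E'\|X\|^2\le nJ_{\mathcal G}(B)+O(n\theta). \tag{14}$$
Equations (12)–(14) prove (11).

With $\theta=0$ and $\mathbb Q'=\mathbb Q$, the derivation of (14) has no error terms, and $B_i=\frac1n\sum_tE\bar Z_{i,t}\bar Z_{i,t}^\dagger$. Averaging over $\mathsf C$ and using the concavity of $\log\det$ proves (c). ∎

## Appendix B: Proof of Proposition 2

Put $\lambda=n\epsilon$. Write $\Delta$ for any quantity that is $O(n^2)(\beta+e^{-\lambda})$. All constants are uniform over codes.

### 1) Particles

Fix $\mathsf C$, a group $\mathcal A$, and a transcript $\pi$ with $q(\pi)=\mathbb Q(\Pi_{\mathcal A}=\pi|\mathsf C)>0$. Other transcripts have probability zero for every input. Define
$$\tilde g_i(x)=q(\pi)^{-1/|\mathcal A|}\int f_{\pi,i}(y)p_i(y|x)\,dy,\qquad \kappa(x)=\prod_{i\in\mathcal A}\tilde g_i(x)=\frac{P(\pi|x)}{q(\pi)} .$$
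Under both laws, given $(x,\pi)$, the $Y_i$ are independent with densities proportional to $f_{\pi,i}(y)p_i(y|x)$.

Let $q_i$ be the density of $Y_i$ given $\pi$ under $\mathbb Q$. A *particle* for $\mathrm{BS}_i$ is a pair $(y,\omega)$ with
$$y\sim q_i,\qquad\omega=\frac{\zeta\,f_{\pi,i}(y)}{q_i(y)\,q(\pi)^{1/|\mathcal A|}},$$
where $\zeta$ is independent and uniform on $[1/2,3/2]$. The factor $\zeta$ prevents the real number $\omega$ from carrying unlimited information about $\mathsf C$.

Put $\xi=\omega p_i(y|x)/\tilde g_i(x)$. Direct integration and Bayes' rule give
$$E[\xi\psi(y)]=E[\psi(Y_i)|x,\pi],\qquad \xi=\zeta e^{\iota(y,\pi)}/\kappa(x), \tag{15}$$
for every $\psi$ with values in $[0,1]$. Here $\iota$ is evaluated at the input $x$.

A *level* is an integer $\ell\in[-\lambda-2,\,na+\lambda]$. There are $O(n)$ levels. Let $s_\ell=\lceil e^{na+3\lambda-\ell}\rceil$. From independent i.i.d. sequences of particles, one for each BS, form
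$$\hat g_{i,\ell}^{\psi}(x)=\frac1{s_\ell}\sum_{u\le s_\ell}\omega_up_i(y_u|x)\psi(y_u),\qquad \hat\kappa_\ell(x)=\prod_{i\in\mathcal A}\hat g_{i,\ell}(x),$$
where the superscript is omitted for $\psi=1$. These estimators are unbiased.

Let $b_i=P(\iota(Y_i,\pi)>na\,|\,x,\pi)$, so that $E_{\mathbb P}b_i\le\beta$. By (15), the part of $\xi$ on $\{\iota>na\}$ has mean $b_i$. The remaining part has second moment at most $\frac32e^{na}/\kappa(x)$. Therefore
$$E\Big|\frac{\hat g_{i,\ell}^\psi(x)}{\tilde g_i(x)}-E[\psi(Y_i)|x,\pi]\Big|\le2b_i+2e^{-\lambda}\qquad\text{if }\ell\le\log\kappa(x)+\lambda. \tag{16}$$

### 2) Sketches

After running the code, draw particles for the realized transcript of each group. They are independent of everything else given $(\Pi,\mathsf C)$. Let $\ell^*$ be the largest level with $\hat\kappa_\ell(X)\ge e^\ell$.

The *sketch* of the group consists of $\ell^*$ and the first $s_{\ell^*}$ particles of each of its BSs. It is empty if there is no such level. Since $s_\ell$ is nonincreasing, the event $\{\ell^*=\ell\}$ is determined by $X$ and the first $s_\ell$ particles.

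Call a group *good* if, at $X$:

- $-\lambda\le\log\kappa\le na+\lambda$;
- $|\hat g_{i,\ell}/\tilde g_i-1|\le1/n$ for all $i\in\mathcal A$ and all levels $\ell\le\log\kappa+\lambda$;
- $\hat\kappa_\ell\le e^\lambda\kappa$ for all levels.

We have $E[1/\kappa\,|\,x]\le1$ and $E[\kappa e^{-\iota(Y_i,\pi)}|x,\pi]\le1$. Hence the first condition fails with $\mathbb P$-probability at most $\beta+2e^{-\lambda}$. Markov's inequality, (16) and unbiasedness handle the other two. A group is thus good except with probability $\Delta$.

For a good group and large $n$, the level $\lfloor\log\kappa\rfloor-1$ satisfies $\hat\kappa_\ell\ge e^\ell$. Also $e^{\ell^*}\le\hat\kappa_{\ell^*}\le e^\lambda\kappa$. Therefore
$$\log\kappa(X)-2<\ell^*\le\log\kappa(X)+\lambda. \tag{17}$$

Let $\mathsf S$ collect the sketches and let $Y=(Y_0,\dots,Y_N)$. The next two steps prove that every $[0,1]$-valued function $\phi(X,Y,\mathsf S)$, not otherwise depending on $\mathsf C$, satisfies
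$$E_{\mathbb P}\phi\le E_{\mathbb Q}\phi+\Delta. \tag{18}$$

### 3) A library that simulates the code

Given $\mathsf C$, build a random library $\mathsf L$, independently of the messages and the input. For each group and each level $\ell$, it contains $m_\ell=\lceil e^{\ell+\lambda+3}\rceil$ independent records. To make a record, draw $\pi\sim q$, and then draw two independent batches of $s_\ell$ particles per BS. Only the particles are stored.

For an input $x$, the second batch of a record defines a measure on $y_{\mathcal A}$:
$$\mu_x=\bigotimes_{i\in\mathcal A}\frac1{s_\ell}\sum_{u\le s_\ell}\omega_{i,u}\,p_i(y_{i,u}|x)\,\delta_{y_{i,u}} .$$
Write $|\mu_x|$ for its mass. By (15), its mean given $\pi$ is $\kappa(x)P(dy_{\mathcal A}|x,\pi)$. Define a measure on observations and sketches by
$$\nu_x=\sum_\ell\frac1{m_\ell}\sum_{\text{records of level }\ell}\mathbf 1\{\text{first batch gives }\ell^*=\ell\text{ at }x\}\ \mathbf 1\{|\mu_x|\le m_\ell\}\ \mu_x\otimes\delta_{(\ell,\text{ first batch})}.$$
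Recall that $q(\pi)\kappa(x)=P(\pi|x)$. Without the second indicator, $E[\nu_x|\mathsf C]$ would be exactly the conditional law of $Y_{\mathcal A}$ and the sketch given $(x,\mathsf C)$, restricted to nonempty sketches. With that indicator, it is dominated by this law.

The missing mass, averaged under $\mathbb P$, is at most $\Delta$. Indeed, sketches that are empty or violate (17) account for at most $\Delta$. For a level satisfying (17), we have $m_\ell\ge2\kappa$. Telescoping the product of independent unbiased estimators and using (16),
$$E\big[|\mu_x|\mathbf 1\{|\mu_x|>m_\ell\}\,\big|\,\pi\big]\le2E\big[\,\big||\mu_x|-\kappa\big|\;\big|\,\pi\big]\le4\kappa\sum_{i\in\mathcal A}(b_i+e^{-\lambda}).$$
Weighting by $q(\pi)$, summing over transcripts and levels, and averaging gives the assertion.

Moreover, given $\mathsf C$, the mass $|\nu_x|$ is a sum of independent terms in $[0,1]$ with total mean at most one. Thus $E[|\nu_x|^2\,|\,\mathsf C]\le2$.

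Let $\Psi(x,\mathsf L)$ be the integral of $\phi(x,\cdot,\cdot)$ against the product of the measures $\nu_x$ of all groups and the channel laws of the BSs in no group. It is a fixed function of $(x,\mathsf L)$. The groups are independent given $(x,\mathsf C)$, so
$$E_{\mathbb P}\phi\le E_{\mathbb P}\Psi+\Delta,\qquad E_{\mathbb Q}\Psi\le E_{\mathbb Q}\phi,\qquad E_{\mathbb P}\Psi^2\le2^{N+1}. \tag{19}$$

### 4) The library is almost independent of the codeword

Compare each particle with a reference particle. In the reference, $y$ has the unconditional Gaussian density $\bar p_i$ of $Y_i$, and $\log\omega$ is an independent standard Laplace variable. Averaged over $\pi\sim q$, the divergence from the reference is at most
$$I_{\mathbb Q}(Y_i;\Pi_{\mathcal A}|\mathsf C)+E|\log\omega|+O(1)=O(n).$$
To verify the order, note that the mutual information, $E[-\log q(\pi)]$ and $E[-\log f_{\pi,i}(y)]$ are each at most $nR$. For the last of these, use (1) to bound it by the entropy of the transcript given the observations. Finally, $E|\log(q_i/\bar p_i)|\le nR+2$ and $E|\log\bar p_i|=O(n)$.

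The library has $O(ne^{na+4\lambda})$ particles. Their product reference law does not depend on $\mathsf C$. Convexity and additivity of divergence therefore give
$$I(\mathsf C;\mathsf L)=O(n^2e^{na+4\lambda}).$$

Let $M=\min_kM_k$, and let $x(w)$ be the input for the message tuple $w$. The tuples $w+(u,\dots,u)$, $0\le u<M$, with the $k$th entry taken modulo $M_k$, use disjoint codewords. Their inputs are independent, so their mutual informations with $\mathsf L$ sum to at most $I(\mathsf C;\mathsf L)$. Averaging over $w$, and using that $X$ is independent of $W$,
$$I_{\mathbb P}(X;\mathsf L)\le I_{\mathbb P}(X;\mathsf L|W)\le I(\mathsf C;\mathsf L)/M=O(n^2e^{-4\lambda}).$$

Under $\mathbb Q$, the law of $(X,\mathsf L)$ is the product of its $\mathbb P$-marginals. By Pinsker's inequality, the two laws are $O(ne^{-2\lambda})$ apart in total variation. Truncating $\Psi$ at $e^\lambda$ and using (19),
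$$E_{\mathbb P}\Psi\le E_{\mathbb Q}\Psi+O(ne^{-\lambda})+2^{N+1}e^{-\lambda}.$$
This proves (18).

### 5) Proof of part (a)

Write $\iota=\iota(Y_j,\Pi)$. By (1),
$$e^{\iota}=\frac{p_j(Y_j|X)\prod_{i\ne j}\tilde g_i(X)}{\int p_j(Y_j|x)\prod_{i\ne j}\tilde g_i(x)\,\gamma(dx)},$$
where the products run over BSs that belong to a group. For a vector $\boldsymbol\ell$ with one level per group, define $\hat\iota_{\boldsymbol\ell}$ by replacing each $\tilde g_i$ with its estimator at that level. There are $O(n^{N+1})$ such vectors.

Let $\hat\iota$ be the value at the levels $\ell^*$, or $-\infty$ if some sketch is empty. It is a function of $(X,Y_j,\mathsf S)$ alone.

Under $\mathbb P$, each estimated denominator is conditionally unbiased given $(X,Y,\Pi,\mathsf C)$. Except with probability $O(n^{N+1})e^{-\lambda}$, all of them are at most $e^\lambda$ times the true denominator. If all groups are good, the estimated numerator at the levels $\ell^*$ is at least $e^{-1}$ times the true one. Hence
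$$\mathbb P(\hat\iota<\iota-\lambda-1)\le\Delta+O(n^{N+1})e^{-\lambda}.$$

Under $\mathbb Q$, the law of $X$ given $(Y_j,\Pi,\mathsf C)$ and the particles has density $e^\iota$ relative to $\gamma$. Each $e^{\hat\iota_{\boldsymbol\ell}}$ is also a probability density, so $E_{\mathbb Q}e^{\hat\iota_{\boldsymbol\ell}-\iota}=1$. Hence
$$\mathbb Q(\hat\iota>\iota+\lambda)\le O(n^{N+1})e^{-\lambda}.$$
Apply (18) to the indicator of $\{\hat\iota>\tau+\lambda\}$. Since $2\lambda+1\le3\lambda$ for large $n$, part (a) follows.

### 6) Proof of part (b)

Now $\iota(Y_i,U_i)=\iota(Y_i)$. Under both laws this is a sum of $n$ i.i.d. variables with mean $I_i<a$, whose moment generating function is finite near zero. Thus $\beta$ is exponentially small, and the estimates of Steps 1 and 2 hold under $\mathbb Q$ as well.

Let $Y_i'$ be a conditionally independent copy of $Y_i$ given $(X,U_i,\mathsf C)$. For a $[0,1]$-valued function $\chi$, put $\psi=\chi(X,Y_i,\cdot)$ and
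$$\phi=\hat g^\psi_{i,\ell^*}(X)/\hat g_{i,\ell^*}(X),$$
with $\phi=0$ for an empty sketch. For a good group, $\phi$ is within $1/n$ of $\hat g^\psi_{i,\ell^*}/\tilde g_i$. Summing (16) over the levels shows that $E\phi=E\chi(X,Y_i,Y_i')+o(1)$ under either law, uniformly in $\chi$.

By (18), applied to $\phi$ and $1-\phi$, the two laws of $(X,Y_i,Y_i')$ are $o(1)$ apart in total variation. With $Z_i'=Y_i'-H_iX$, the matrices $B_i^{\mathbb P}$ and $B_i^{\mathbb Q}$ are the two means of $\frac1n\sum_tZ_{i,t}Z_{i,t}'^\dagger$. This matrix has bounded second moment, because $Z_i$ and $Z_i'$ are each standard Gaussian. Its two means therefore differ by $o(1)$. ∎

## Appendix C: Proof of Proposition 3

Scale $r$ down slightly, so that all inequalities are strict. Then $\mathrm{BS}_i$ decodes $W_{D_i}$ with vanishing error, and we may assume that it knows these messages. Mutual informations in this appendix are per letter.

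Use the test channel $V_i=B_i^{1/2}Y_i+(I-B_i)^{1/2}\tilde Z_i$, with $\tilde Z_i$ independent and standard Gaussian. Then
$$I(Y_i;V_i)=I(X;V_i)+L(B_i),\qquad I(X_T;Y_0,V_{\mathcal G}|X_{T^c})=J_{T,\mathcal G}(B).$$
$\mathrm{BS}_i$ has $\lceil e^{n(I(Y_i;V_i)+\epsilon)}\rceil$ independent quantization words, and selects one with probability proportional to $p(y_i|v_i)$. By the soft covering analysis of this likelihood encoder [20], the resulting law is $o(1)$ away in total variation from an ideal law. In the ideal law, the index is uniform, the selected word is the test channel output, and all other words are independent of everything else. We work under that law.

$\mathrm{BS}_i$ sends a random hash, with $\lfloor e^{n\rho_i}\rfloor$ values, of the pair formed by its index and $W_{D_i}$.

For $T\ne\emptyset$ and $\mathcal S'\subseteq\mathcal N$, consider the law in which $X_T$ and the $V_i$, $i\in\mathcal S'$, are replaced by independent copies. The per-letter divergence of the true law from this one is
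$$d_{T,\mathcal S'}=J_{T,\mathcal N\setminus\mathcal S'}(B)+\sum_{i\in\mathcal S'}I(X;V_i).$$
The decoder accepts a tuple of messages and indices if it matches the hashes and, for all $(T,\mathcal S')$, the corresponding log-likelihood ratio exceeds $n(d_{T,\mathcal S'}-\epsilon)$. The true tuple is accepted with probability tending to one.

A tuple that is wrong exactly in the messages $T$ and the indices $\mathcal S'$ passes its test with probability at most $e^{-n(d_{T,\mathcal S'}-\epsilon)}$. It must also produce hash collisions at all BSs in $\mathcal S=\mathcal S'\cup\{i:D_i\cap T\ne\emptyset\}$. By the union bound, the probability that some such tuple is accepted is $O(e^{n\varphi})$, where
$$\begin{aligned}\varphi&=r(T)+\sum_{i\in\mathcal S'}L(B_i)-J_{T,\mathcal N\setminus\mathcal S'}-\rho(\mathcal S)+(N+1)\epsilon\\ &\le r(T)-J_{T,\mathcal N\setminus\mathcal S}-\sum_{i\in\mathcal S}\big(\rho_i-L(B_i)\big)+(N+1)\epsilon .\end{aligned}$$
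For small $\epsilon$ this is negative, by the strict form of (8) with $\mathcal G=\mathcal N\setminus\mathcal S$. Averaging fixes the quantizers, the hashes and the encoders' randomness. ∎
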